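\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\efrak}{\mathfrak{e}}
\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Ical}{\mathscr{I}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Xcal}{\mathscr{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\len}{length}

\begin{document}
\title{The Chabauty--Coleman bound for surfaces via polar subschemes}
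\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G35; Secondary 14G05, 14J20, 14K12}
\keywords{Chabauty, Coleman, surfaces, rational points, vector fields}

\begin{abstract}
Caro and Pasten extended Coleman's bound for rational points from curves to surfaces lying in an abelian variety of rank at most one. We give a short proof of their theorem. The rank condition singles out an invariant vector field, and we bound its order of contact with the reduced surface by using one Jacobian determinant construction twice: on the surface, and then on the components of a canonical divisor. The argument also gives a smaller error term. It needs no simplicity assumption on the abelian variety, and its lower bound on the auxiliary prime is linear in the first Chern number of the surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

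\subsection{The bound for curves}
Consider a smooth projective curve $C/\Q$ of genus $g\ge 2$ whose Jacobian $J$ has Mordell--Weil rank less than $g$. Chabauty \cite{Chabauty} showed that $C(\Q)$ is finite by intersecting $C(\Q_p)$ with the $p$-adic closure of $J(\Q)$. Coleman \cite{Coleman} counted this intersection one residue disk at a time. For a prime $p>2g$ at which $C$ has good reduction $C'$, he obtained
$$
\#C(\Q)\le \#C'(\F_p)+2g-2 .
$$
Each disk is allowed one point, and the excess is controlled by a canonical divisor on $C'$.

\subsection{From curves to surfaces}
Caro and Pasten \cite{CP} proved an estimate of this shape for surfaces in abelian varieties of rank at most one. Their proof has three substantial geometric parts: a study of overdetermined differential equations along the branches of a singular curve, non-vanishing theorems for restrictions of differential forms in characteristic $p$, and a weighted point count based on zeta functions. Balakrishnan and Caro \cite{BC} later refined the method, by explicit computation, for the surface $W_2$ of a hyperelliptic curve of genus $3$. We know of no other proof of the general theorem. Here we replace the first two parts by a lemma on determinants, and the third by a count of the zeros of one section of a line bundle.

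\subsection{Results}\label{SecResults}
Let $K$ be a finite extension of $\Q_p$ with ring of integers $R$, ramification index $\efrak$, and residue field $\kk$ of cardinality $q$. Let $\Acal$ be an abelian scheme over $R$ of relative dimension $n\ge 3$. Let $\Xcal\subseteq\Acal$ be a closed subscheme, smooth of relative dimension $2$ over $R$, with geometrically irreducible fibres. Write $A,X$ for the generic fibres and $A',X'$ for the special fibres. Finally, let $\Gamma$ be the $p$-adic closure of a finitely generated subgroup $G\le A(K)$ with $\rk G\le 1$.

\begin{theorem}[Main result]\label{ThmMain}
Suppose that $X$ is of general type, that $X'$ contains no elliptic curve over $\kk^{alg}$, and that
$$
p>\max\{\efrak+1,\ 3c_1^2(X)+1\}.
$$
Then $\Gamma\cap X(K)$ is finite, and
$$
\#\,\Gamma\cap X(K)\le \#X'(\kk)+\left(1-\frac{\efrak}{p-1}\right)^{-1}(q+3)\,c_1^2(X).
$$
\end{theorem}

This contains the main theorem of \cite{CP}, which reads as follows.

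\begin{corollary}[Caro--Pasten {\cite[Theorem 9.1]{CP}}]\label{CoroCP}
Suppose that $p>\max\{\efrak+1,\exp(\efrak/\exp(1))\}$ and that one of the following holds:
\begin{itemize}
\item[(i)] $n=3$, $X$ is of general type, $X'$ contains no elliptic curve over $\kk^{alg}$, and $p>(128/9)\,c_1^2(X)^2$.
\item[(ii)] $A'$ is simple over $\kk^{alg}$, and for some ample divisor $H$ on $A$,
$$
p>\max\left\{3c_1^2(X)+2,\ \frac{n!\,\bigl(3\deg(H^2.X)+\deg(H.K_X)\bigr)^n}{n^n\deg(H^n)}\right\}.
$$
\end{itemize}
Then $\Gamma\cap X(K)$ is finite, and
$$
\#\,\Gamma\cap X(K)\le \#X'(\kk)+\left(1-\frac{\efrak}{p-1}\right)^{-1}(q+4q^{1/2}+3)\,c_1^2(X).
$$
\end{corollary}

\begin{remark}
Statements of \cite{CP} are quoted from the arXiv version of February 2021. In \cite[Theorem 2.1]{BC} the bound appears with $5$ in place of the constant term $3$; Theorem \ref{ThmMain} gives either form. No result of \cite{CP} or \cite{BC} is used in our proofs.
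\end{remark}

Over $\Q$ the estimate takes a simpler form.

\begin{corollary}\label{CoroQ}
Let $X$ be a smooth, geometrically irreducible, projective surface of general type in an abelian variety $A$, both over $\Q$, with $\rk A(\Q)\le 1$. Let $p>3c_1^2(X)+2$ be a prime of good reduction for $X\subseteq A$, and suppose that the reduction $X'$ contains no elliptic curve over $\F_p^{alg}$. Then
$$
\#X(\Q)\le \#X'(\F_p)+(p+3)\,c_1^2(X).
$$
\end{corollary}

\subsection{Sketch of the method: polar subschemes}
Near the origin, $\Gamma$ lies on a trajectory of an invariant vector field $\partial$. Let $\mu_x$ be the order of contact of $X'$ at $x$ with the trajectory of $\partial$ modulo $p$, truncated at $p$. If $\mu_x<p$, then Taylor's formula and Strassmann's theorem bound the number of points in the residue disk of $x$ in terms of $\mu_x$. The real task is to estimate $\sum_x(\mu_x-1)$.

Call a subscheme \emph{stable} if $\partial$ preserves its ideal. To each subvariety $Y$ we attach a smaller subscheme $Y^*$, cut out by Jacobian determinants. If $Y$ is stable, then so is $Y^*$. If it is not, then passing from $Y$ to $Y^*$ lowers the order of contact by at most one. For the surface we get a canonical divisor $\sum a_jC_j$, and for each curve $C_j$ we get a non-empty finite scheme of length at most $2c_1^2(X)<p$. Such a scheme is too short to be stable. Hence neither the curves nor the surface are stable, and two steps of descent bound $\mu_x$.

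The overall plan comes from \cite{CP}: parametrize $\Gamma$, an idea that goes back to Flynn \cite{Flynn}, and control contact modulo $p$ by the divisor of a $2$-form. Our Lemma \ref{LemmaDegrees} is a variant of their Lemma 3.6, and Proposition \ref{PropDisk} corresponds to their Proposition 9.14. Bounding contact by repeated differentiation is the usual strategy for multiplicity estimates in characteristic zero; see Binyamini \cite{Binyamini}, who uses polar varieties for this purpose and surveys the work of Nesterenko and Gabrielov. That derivations preserve Jacobian ideals is classical \cite{Hart}. Stable divisors, and stable curves of arithmetic genus small compared with $p$, were studied by Tziolas \cite{Tziolas1,Tziolas2}. The contribution of this note is to make a single construction give both the contact estimate and the non-degeneracy that it requires.

\section{Notation}

\subsection{Geometry}
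Throughout, $k$ is an algebraically closed field. The ideal sheaf of a closed subscheme $Y$ of an abelian variety is $\Ical_Y$. For a finite scheme $Z$ over $k$ we put $\len_xZ=\dim_k\Ocal_{Z,x}$, which is $0$ if $x\notin Z$.

The word \emph{invariant} refers to translations. Invariant vector fields on an abelian scheme are viewed as derivations of the structure sheaf. They commute with each other and trivialize the tangent bundle.

If $S$ is a smooth projective surface in an abelian variety, then the restrictions of the invariant $2$-forms generate $\Omega^2_S$. Thus the canonical class $K_S$ is nef, and $S$ is of general type if and only if $c_1^2(S)=K_S^2$ is positive.

\subsection{Local fields}
Let $\pfrak=(\varpi)$ be the maximal ideal of $R$, and let $v$ be the valuation of $K$ with $v(\varpi)=1$. We set $\lambda=\efrak/(p-1)$. For $x\in A'(\kk)$, the residue disk $U_x\subseteq A(K)=\Acal(R)$ is the set of points reducing to $x$. Its points are the local $R$-algebra homomorphisms $\Ocal_{\Acal,x}\to R$, written $f\mapsto f(\xi)$.

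\section{Curves on the surface}

Let $S$ be a smooth irreducible projective surface in an abelian variety over $k$.

\subsection{Components of a canonical divisor}

\begin{lemma}\label{LemmaDegrees}
Suppose that $S$ contains no elliptic curve. Let $D=\sum_j a_jC_j$ be an effective canonical divisor, with the $C_j$ distinct integral curves and $a_j\ge1$. Put $d_j=K_S.C_j$. Then
$$
\sum_j a_jd_j=c_1^2(S)\qquad\text{and}\qquad 0<(K_S+C_j).C_j\le 2d_j .
$$
In particular, $a_j$ and $d_j$ lie between $1$ and $c_1^2(S)$.
\end{lemma}

\begin{proof}
The equality says $K_S.D=K_S^2$. An integral projective curve of arithmetic genus at most $1$ is rational or elliptic, and abelian varieties contain no rational curves. So $C_j$ has arithmetic genus at least $2$, and $(K_S+C_j).C_j>0$ by adjunction. Distinct curves meet non-negatively, so $a_jC_j^2\le D.C_j=d_j$. Since $d_j\ge0$, this gives $C_j^2\le d_j$.
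\end{proof}

\subsection{Points over a finite field}

\begin{lemma}\label{LemmaCount}
Suppose that $k=\kk^{alg}$ and that $S$ is defined over $\kk$. Let $C\subseteq S$ be an integral curve over $k$ with $K_S.C>0$. Then $C$ passes through at most $(q+1)\,K_S.C$ points of $S(\kk)$.
\end{lemma}

\begin{proof}
This is the familiar count by a pencil. The sheaf $\Omega^2_S$ is generated by global sections defined over $\kk$, and it is non-trivial on $C$. So two such sections $s,t$ have $k$-linearly independent restrictions to $C$. The product $t\prod_{a\in\kk}(s-at)$ is then a non-zero section on $C$ of a line bundle of degree $(q+1)\,K_S.C$, and it vanishes at every point of $S(\kk)$.
\end{proof}

\section{Contact with an invariant vector field}\label{SecContact}

In this section $k$ has characteristic $p>0$, the letter $A$ denotes an abelian variety over $k$ of dimension $n\ge3$, and $\partial$ is a non-zero invariant vector field on $A$. A closed subscheme $Y\subseteq A$ is \emph{stable} if $\partial\Ical_Y\subseteq\Ical_Y$.

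\subsection{Order of contact}
For $x\in A(k)$, consider the truncated Taylor expansion
$$
\theta_x:\Ocal_{A,x}\to k[z]/(z^p),\qquad \theta_x(f)=\sum_{j=0}^{p-1}\frac{(\partial^jf)(x)}{j!}\,z^j .
$$
By the Leibniz rule this is a $k$-algebra homomorphism. It is surjective because $\partial$ does not vanish at $x$. For a closed subscheme $Y\subseteq A$, define the \emph{order of contact} $\mu_x(Y)\in\{0,\dots,p\}$ by
$$
\theta_x(\Ical_{Y,x})=(z^{\mu_x(Y)}).
$$
Equivalently, $\mu_x(Y)$ is the largest $m\le p$ such that $(\partial^jf)(x)=0$ for all $f\in\Ical_{Y,x}$ and all $j<m$. It is positive exactly when $x\in Y$.

\begin{lemma}\label{LemmaContact}
Let $Y,Z\subseteq A$ be closed subschemes and let $x\in A(k)$.
\begin{itemize}
\item[(a)] If $Z$ is finite, then $\mu_x(Z)\le\len_xZ$.
\item[(b)] If $Z$ is finite, non-empty and stable, then $\len Z\ge p$.
\item[(c)] If $\Ical_Z\subseteq\Ical_Y+\partial\Ical_Y$, then $\mu_x(Y)\le\mu_x(Z)+1$.
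\item[(d)] If $D=\sum_j a_jC_j$ is an effective divisor on a smooth surface in $A$, then $\mu_x(D)\le\sum_j a_j\mu_x(C_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), note that $\theta_x$ maps $\Ocal_{Z,x}$ onto $k[z]/(z^{\mu_x(Z)})$. A stable subscheme has order of contact $p$ at each of its points, so (b) follows from (a). In (c), every $g\in\Ical_{Y,x}+\partial\Ical_{Y,x}$ satisfies $(\partial^jg)(x)=0$ for $j<\mu_x(Y)-1$. For (d), apply $\theta_x$ to the inclusion $\prod_j\Ical_{C_j}^{a_j}\subseteq\Ical_D$.
\end{proof}

\subsection{Polar subschemes}
Let $Y\subsetneq A$ be an integral closed subscheme of codimension $r$, and let $\partial_1,\dots,\partial_n$ be a basis of the invariant vector fields. The associated \emph{polar subscheme} $Y^*\subseteq Y$ is defined by the ideal generated by $\Ical_Y$ and the determinants
$$
\Delta(f_1,\dots,f_r)=\det(\partial_if_j)_{1\le i,j\le r},\qquad f_1,\dots,f_r\in\Ical_Y .
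$$

\begin{lemma}[The polar alternative]\label{LemmaPolar}
The basis can be chosen so that $Y^*\ne Y$ and the following hold:
\begin{itemize}
\item[(a)] If $Y$ is stable, then $Y^*$ is stable.
\item[(b)] If $Y$ is not stable, then $\mu_x(Y)\le\mu_x(Y^*)+1$ for every $x\in A(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a smooth point $y\in Y(k)$, and choose the basis so that $\partial_1,\dots,\partial_r$ span a complement of $T_yY$ in $T_yA$. If $f_1,\dots,f_r$ generate $\Ical_{Y,y}$, then $\Delta(f_1,\dots,f_r)$ does not vanish at $y$. Hence $Y^*\neq Y$.

Since $\partial$ commutes with each $\partial_i$, we have
$$
\partial\Delta(f_1,\dots,f_r)=\sum_{j=1}^r\Delta(f_1,\dots,\partial f_j,\dots,f_r),
$$
which proves (a).

Now suppose that $Y$ is not stable. As $Y$ is integral, $\partial$ is not tangent to $Y$ at a general smooth point. We take $y$ to be such a point, and then we may take $\partial_1=\partial$. Expansion along the first row shows that every $\Delta(f_1,\dots,f_r)$ lies in the ideal $\Ical_Y+\partial\Ical_Y$. So (b) follows from Lemma \ref{LemmaContact}(c).
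\end{proof}

From now on, $Y^*$ denotes a polar subscheme chosen as in Lemma \ref{LemmaPolar}. The basis may depend on $Y$.

\begin{lemma}[Size of polar subschemes]\label{LemmaSize}
Let $S\subseteq A$ be a smooth irreducible projective surface and let $C\subseteq S$ be an integral closed curve. Then $S^*$ is an effective canonical divisor on $S$, and $C^*$ is finite of length $(K_S+C).C$.
\end{lemma}

\begin{proof}
For $Y$ as above, let $\omega_1,\dots,\omega_n$ be the invariant forms dual to $\partial_1,\dots,\partial_n$, so that $df=\sum_i(\partial_if)\omega_i$. The $\Ocal_Y$-module
$$
M_Y=\Omega^1_Y/(\omega_{r+1},\dots,\omega_n)
$$
has generators $\omega_1,\dots,\omega_r$ and relations $\sum_{i\le r}(\partial_if)\omega_i$ for $f\in\Ical_Y$. Thus $Y^*$ is cut out on $Y$ by the zeroth Fitting ideal of $M_Y$, which can be computed from any presentation \cite[\S 20.2]{Eisenbud}. We use the presentations
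$$
\Ocal_S^{\oplus 2}\xrightarrow{(\omega_{n-1},\,\omega_n)}\Omega^1_S\to M_S\to0,
\qquad
\Ocal_S(-C)|_C\oplus\Ocal_C\xrightarrow{(d,\,\omega_n)}\Omega^1_S|_C\to M_C\to 0 .
$$
Each begins with a map between vector bundles of rank $2$. Taking determinants, we find that $S^*$ is the zero scheme of a section of $\Omega^2_S$, and that $C^*$ is the zero scheme of a section of $\Ocal_S(K_S+C)|_C$. Both sections are non-zero, because $S^*\ne S$ and $C^*\ne C$.
\end{proof}

\subsection{The contact bound}

\begin{theorem}\label{ThmContact}
Let $S\subseteq A$ be a smooth irreducible projective surface containing no elliptic curve. Put $c=c_1^2(S)$, and suppose that $0<2c<p$. Then:
\begin{itemize}
\item[(a)] $\mu_x(S)\le 3c+1$ for every $x\in S(k)$.
\item[(b)] If $k=\kk^{alg}$ and $S$ is defined over $\kk$, then $\sum_{x\in S(\kk)}(\mu_x(S)-1)\le(q+3)\,c$.
\end{itemize}
\end{theorem}

\begin{proof}
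Write the canonical divisor $D=S^*$ as $\sum_j a_jC_j$ and put $d_j=K_S.C_j$, as in Lemma \ref{LemmaDegrees}. We have $D\ne0$ because $c>0$. Lemmas \ref{LemmaDegrees} and \ref{LemmaSize} give
\begin{equation}\label{EqnLength}
0<\len C_j^*\le 2d_j\le 2c<p .
\end{equation}
By Lemma \ref{LemmaContact}(b), no $C_j^*$ is stable. By Lemma \ref{LemmaPolar}(a), no $C_j$ is stable.

We claim that $S$ is not stable either. Otherwise $\partial$ induces a derivation of $\Ocal_S$, and $D$ is stable by Lemma \ref{LemmaPolar}(a). Let $F$ be a uniformizer of the local ring of $S$ at the generic point of $C_1$. In this ring $D$ has ideal $(F^{a_1})$, so $a_1F^{a_1-1}\partial F\in(F^{a_1})$. Since $1\le a_1\le c<p$, we get $\partial F\in(F)$. Thus $\partial\Ical_{C_1}$ vanishes at the generic point of the integral curve $C_1$, hence on all of $C_1$. This makes $C_1$ stable, a contradiction.

We may therefore apply Lemma \ref{LemmaPolar}(b) to $S$ and to each $C_j$. Together with parts (a) and (d) of Lemma \ref{LemmaContact}, this yields
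\begin{equation}\label{EqnKey}
\mu_x(S)-1\ \le\ \mu_x(D)\ \le\ \sum_{j:\,x\in C_j}a_j\,\mu_x(C_j)\ \le\ \sum_{j:\,x\in C_j}a_j\,(1+\len_xC_j^*).
\end{equation}
By \eqref{EqnLength} and $d_j\ge1$, the last sum is at most $3\sum_j a_jd_j=3c$. This proves (a). For (b), add \eqref{EqnKey} over $x\in S(\kk)$ and use Lemma \ref{LemmaCount}:
\[
\sum_{x\in S(\kk)}(\mu_x(S)-1)\le\sum_j a_j\bigl((q+1)d_j+2d_j\bigr)=(q+3)\,c.\qedhere
\]
\end{proof}

\section{The exponential and residue disks}\label{SecDisks}

We return to the setting of Section \ref{SecResults} and assume $p>\efrak+1$, that is, $\lambda<1$. Legendre's formula gives $v(j!)\le\lambda(j-1)$ for $j\ge1$. Hence
\begin{equation}\label{EqnFactorial}
v(z^j/j!)\ge v(z)+(1-\lambda)(j-1)\qquad(z\in\pfrak,\ j\ge1).
\end{equation}

\subsection{Taylor's formula}
Let $L=\Lie(\Acal)$ be the free $R$-module of invariant vector fields on $\Acal/R$, so that $L/\pfrak L=\Lie(A')$. The next lemma is standard (compare \cite[III, \S 7.6]{Bourbaki}); we include a proof in the form that we need.

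\begin{lemma}\label{LemmaExp}
There is an isomorphism of topological groups $\Exp:\pfrak L\to U_0$ such that
\begin{equation}\label{EqnTaylor}
f(\xi+\Exp\delta)=\sum_{j\ge0}\frac{(\delta^jf)(\xi)}{j!}
\end{equation}
for all $\delta\in\pfrak L$, $x\in A'(\kk)$, $\xi\in U_x$ and $f\in\Ocal_{\Acal,x}$.
\end{lemma}

\begin{proof}
By \eqref{EqnFactorial} the series converges, and its terms with $j\ge1$ lie in $\pfrak$. By the Leibniz rule, its sum is an $R$-algebra homomorphism in $f$, so it defines a point of $U_x$. For $\xi=0$ we call this point $\Exp\delta$. Since $\delta$ commutes with translation by $\xi$, formula \eqref{EqnTaylor} follows for every $\xi$. Applying it twice, and using $\delta\delta'=\delta'\delta$, we get for $f\in\Ocal_{\Acal,0}$
$$
f(\Exp\delta'+\Exp\delta)=\sum_{i,j\ge0}\frac{(\delta'^{\,i}\delta^jf)(0)}{i!\,j!}=f(\Exp(\delta'+\delta)).
$$
So $\Exp$ is a homomorphism.

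For $r\ge1$, let $U^{(r)}$ be the kernel of $\Acal(R)\to\Acal(R/\pfrak^r)$. If $\delta\in\pfrak^rL$, then \eqref{EqnFactorial} gives
$$
f(\Exp\delta)\equiv f(0)+(\delta f)(0)\pmod{\pfrak^{r+1}}.
$$
Thus $\Exp$ maps $\pfrak^rL$ into $U^{(r)}$, and it induces the usual isomorphism $\pfrak^rL/\pfrak^{r+1}L\simeq U^{(r)}/U^{(r+1)}$ given by smoothness of $\Acal$. Both filtrations are complete and separated, and they define the topologies. The lemma follows.
\end{proof}

The group $\Exp^{-1}(G\cap U_0)$ has rank at most one, so it lies on a line of $L\otimes K$. Write this line as $K\partial$ with $\partial\in L\smallsetminus\pfrak L$. Then $G\cap U_0\subseteq\Exp(\pfrak\partial)$. Since $U_0$ is open and $\Exp(\pfrak\partial)$ is compact, we deduce
\begin{equation}\label{EqnGamma}
\Gamma\cap U_0\subseteq\Exp(\pfrak\partial).
\end{equation}
Let $k=\kk^{alg}$. The reduction of $\partial$ is a non-zero invariant vector field on $A'_k$. For $x\in X'(\kk)$ we write $\mu_x=\mu_x(X'_k)\ge 1$ for the corresponding order of contact.

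\subsection{The bound on one disk}
We recall Strassmann's theorem \cite[Chapter 4, Theorem 4.1]{Cassels}. Let $h=\sum_j b_jz^j\in K[[z]]$ be non-zero with $b_j\to0$, and let $J$ be the largest index at which $v(b_j)$ is minimal. Then $h$ has at most $J$ zeros in $R$.

\begin{proposition}\label{PropDisk}
If $x\in X'(\kk)$ and $\mu_x<p$, then
$$
\#\,\Gamma\cap X(K)\cap U_x\le 1+\frac{\mu_x-1}{1-\lambda}.
$$
\end{proposition}

\begin{proof}
We may assume that there is a point $\xi\in\Gamma\cap U_x$. Put $N=\mu_x$. The reductions of the elements of $\Ical_{\Xcal,x}$ generate the ideal of $X'_k$ at $x$, whose image under $\theta_x$ is $(z^N)\ne0$. Hence some $f\in\Ical_{\Xcal,x}$ satisfies $(\partial^Nf)(\xi)\in R^\times$.

By \eqref{EqnGamma}, every point of $\Gamma\cap U_x$ has the form $\xi+\Exp(\varpi z\partial)$ with $z\in R$. If this point lies on $X$, then \eqref{EqnTaylor} shows that $z$ is a zero of
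$$
h(z)=\sum_{j\ge0}b_jz^j,\qquad b_j=\frac{\varpi^j}{j!}\,(\partial^jf)(\xi).
$$
We have $v(b_N)=N$, and $v(b_j)\ge1+(1-\lambda)(j-1)$ for $j\ge1$ by \eqref{EqnFactorial}. So the index $J$ in Strassmann's theorem is either $0$ or satisfies $1+(1-\lambda)(J-1)\le N$. In both cases $J\le 1+(N-1)/(1-\lambda)$.
\end{proof}

\section{The main result}

\subsection{Summing the local bounds}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Put $c=c_1^2(X)$, which is positive because $X$ is of general type. The self-intersection of $\Omega^2_{\Xcal/R}$ is the same on both fibres, so $c_1^2(X')=c$. As $p>3c+1$, Theorem \ref{ThmContact} applies to $X'_k\subseteq A'_k$, and part (a) gives $\mu_x<p$ for every $x\in X'(\kk)$. Each point of $X(K)=\Xcal(R)$ reduces to a point of $X'(\kk)$. Proposition \ref{PropDisk} and Theorem \ref{ThmContact}(b) now give
\[
\#\,\Gamma\cap X(K)\le\sum_{x\in X'(\kk)}\left(1+\frac{\mu_x-1}{1-\lambda}\right)\le\#X'(\kk)+\frac{(q+3)\,c}{1-\lambda}.\qedhere
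\]
\end{proof}

\subsection{The hypotheses of Caro and Pasten}

\begin{proof}[Proof of Corollary \ref{CoroCP}]
It is enough to verify the hypotheses of Theorem \ref{ThmMain}. In case (i) we have $c=c_1^2(X)\ge1$, so $p>(128/9)c^2>3c+1$. The remaining hypotheses are assumed.

In case (ii) the inequalities on $p$ are given. The abelian variety $A'_k$ is simple of dimension at least $3$, so it contains no elliptic curve. It remains to see that $X$ is of general type. The specialization map $\End(A_{K^{alg}})\to\End(A'_k)$ is an injective ring homomorphism, and its target has no zero divisors. By Poincar\'e reducibility, $A$ is geometrically simple. Hence the stabilizer of $X$, being a proper closed subgroup of $A$, is finite. By Ueno's theorem \cite[Theorem 10.9]{Ueno}, an irreducible subvariety of a complex abelian variety with finite stabilizer is of general type. We conclude by embedding $K^{alg}$ in $\C$.
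\end{proof}

\section{Consequences for rational points}

\subsection{Surfaces over number fields}
Suppose that $X\subseteq A$ is defined over a number field $F$ and that $\rk A(F)\le1$. Taking $G=A(F)$, we see that the bound of Theorem \ref{ThmMain} holds for $\#X(F)$ at every prime where the hypotheses are satisfied. Over $\Q$ one can also round down on each disk, as observed in \cite[\S 2.1]{BC}.

\begin{proof}[Proof of Corollary \ref{CoroQ}]
Take $K=\Q_p$ and $G=A(\Q)$, so that $(1-\lambda)^{-1}=1+1/(p-2)$. Theorem \ref{ThmContact}(a) gives $\mu_x-1\le 3c_1^2(X)<p-2$. The bound in Proposition \ref{PropDisk} is therefore less than $\mu_x+1$, and the disk $U_x$ contains at most $\mu_x$ points of $X(\Q)$. Add over $x$ using Theorem \ref{ThmContact}(b).
\end{proof}

\subsection{Symmetric squares}

\begin{corollary}\label{CoroSym}
Let $C/\Q$ be a smooth, geometrically irreducible, projective curve of genus $g\ge3$ whose Jacobian has rank at most $1$, and put $c=(4g-9)(g-1)$. Let $p>3c+2$ be a prime at which $C$ has good reduction $C'$. Suppose that, over $\F_p^{alg}$, the curve $C'$ is not hyperelliptic and its symmetric square $(C')^{(2)}$ contains no elliptic curve. Then
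$$
\#C^{(2)}(\Q)\le\#(C')^{(2)}(\F_p)+(p+3)\,c .
$$
\end{corollary}

\begin{proof}
We may assume that $C^{(2)}$ has a rational point, and we use it as the base point of the Abel--Jacobi map. Since $C'$ is not hyperelliptic, neither is $C$, and this map is a closed immersion over $\Z_p$. The canonical class of $C^{(2)}$ pulls back on $C\times C$ to $K_{C\times C}$ minus the diagonal. That class has self-intersection $8(g-1)^2-10(g-1)=2c$. Thus $c_1^2(C^{(2)})=c>0$, and Corollary \ref{CoroQ} applies.
\end{proof}

For comparison, \cite[Corollary 1.14]{CP} requires $p>(8g-10)^g$ and a geometrically simple reduction of the Jacobian. In genus $3$, Corollary \ref{CoroSym} allows $p\ge23$, where \cite[Corollary 1.15]{CP} requires $p\ge521$.

\end{document}
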